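\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Alph{part}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ch}{\operatorname{ch}}
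\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\col}[2]{\begin{psmallmatrix}#1\\#2\end{psmallmatrix}}

\title[The Balian--Low exponent of irrational lattices]
{Gabor orthonormal bases on irrational lattices and the sharp Balian--Low exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a lattice of covolume one, no Gabor frame window has Sobolev order one in
both time and frequency.  The best attainable order is known for symplectically
rational lattices, but in dimension $d\ge2$ these form a null set.  We prove
that almost every lattice of covolume one in $\R^{2d}$ carries a Gabor
orthonormal basis whose window has every order $s<1$.  This is sharp, and an
explicit Diophantine condition suffices.  On every lattice of covolume one we
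reach every order $s<1/2$.  Both proofs renormalize the noncommutative torus
of the lattice by means of the group $\mathrm O(2d,2d;\Z)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

How regular can the window of a Gabor frame be when the lattice is prescribed?
Caragea, Kolountzakis and Pfander~\cite{CKP} showed that a window with finite
uncertainty product exists exactly when the covolume is less than one, and they
determined when a Schwartz window exists.  Caragea and Pfander~\cite{CP} then
found the precise attainable regularity for all lattices except the
symplectically irrational lattices of covolume one.

This paper concerns the excepted lattices.  For $d\ge2$ they include almost
every lattice of critical density.  They have no finite Zak matrix model, and
the general existence theorem of Bekka~\cite{Bekka} provides only a
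square-integrable window.

\medskip

Write $e(t)=e^{2\pi it}$.  For $z=(x,\xi)\in\R^{2d}$, let
$\pi(z)f(t)=e(\xi\cdot t-\xi\cdot x/2)f(t-x)$.  For a full-rank lattice
$\Lambda\subset\R^{2d}$, put $\G(g,\Lambda)=\{\pi(z)g:z\in\Lambda\}$.  With
$\sigma((x,\xi),(y,\eta))=\eta\cdot x-\xi\cdot y$, the \emph{adjoint lattice} is
\[
 \Lambda^\circ=\{z\in\R^{2d}:\sigma(z,z')\in\Z\text{ for all }z'\in\Lambda\}.
\]
The lattice is \emph{symplectically rational} if
$\nu(\Lambda)=[\Lambda:\Lambda\cap\Lambda^\circ]^{1/2}$ is finite.  Regularity
is measured in the spaces $\HH^s=M^2_s(\R^d)$, $s\ge0$, with norm
\[
 \norm f_{\HH^s}^2=\int(1+|x|)^{2s}|f(x)|^2\,dx
                  +\int(1+|\xi|)^{2s}|\widehat f(\xi)|^2\,d\xi .
\]
A nonzero window has finite uncertainty product exactly when it lies in $\HH^1$.

\subsection{The sharp exponent at critical density}

We call $\Lambda$ \emph{Diophantine} if for every $\eps>0$ there is $c>0$ such
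that
\begin{equation}\label{eq:D}
 \dist(z,\Lambda^\circ)\ge c\,|z|^{-1-\eps},\qquad z\in\Lambda\setminus\{0\}.
 \tag{D}
\end{equation}
Such a lattice is symplectically irrational.

\begin{theorem}[Sharp fractional Balian--Low theorem]\label{thm:sharp}
Let $d\ge2$, let $\Lambda\subset\R^{2d}$ be a Diophantine lattice of covolume
one, and let $s\ge0$.  The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\G(g,\Lambda)$ is a frame for some $g\in\HH^s$.
\item $\G(g,\Lambda)$ is an orthonormal basis for some $g\in\HH^s$.
\item $s<1$.
\end{enumerate}
A single window serves for all $s<1$.  Almost every lattice of covolume one,
with respect to Haar measure, is Diophantine.
\end{theorem}

The implication (a)$\Rightarrow$(c) is part of \cite[Theorem~1.4]{CKP}, where
it is deduced from \cite{GHHK,LPV}.  The new content is (c)$\Rightarrow$(b).

\begin{examples}
Let $\Lambda=(\alpha_1\Z\times\dots\times\alpha_d\Z)\times\Z^d$, where
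$\alpha_1\cdots\alpha_d=1$.
\begin{enumerate}[label=(\roman*)]
\item If all $\alpha_i$ are irrational and algebraic, Roth's theorem gives
\eqref{eq:D}.  Thus Theorem~\ref{thm:sharp} applies to
$\sqrt2\,\Z\times2^{-1/2}\Z\times\Z^2$.
\item If $\alpha_1$ is a Liouville number, then \eqref{eq:D} fails.  The next
theorem still applies.
\end{enumerate}
\end{examples}

\subsection{Arbitrary lattices}

\begin{theorem}\label{thm:all}
Every lattice $\Lambda\subset\R^{2d}$ of covolume one admits a window
$g\in\bigcap_{s<1/2}\HH^s$ such that $\G(g,\Lambda)$ is an orthonormal basis.
\end{theorem}

For $\covol(\Lambda)\le1$, let $s(\Lambda)$ be the supremum of all $s$ for
which $\HH^s$ contains a frame window for $\Lambda$.  For a symplectically
rational lattice put $\Delta=\nu(\Lambda)-\nu(\Lambda^\circ)$.  The first two
lines below are from \cite{CKP,CP,ETV}, and the last two follow from
Theorems~\ref{thm:sharp} and~\ref{thm:all}.

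\begin{corollary}
Let $\covol(\Lambda)\le1$.  Then
\[
\begin{array}{ll}
 s(\Lambda)=\infty&\text{if $\Lambda$ is irrational with $\covol(\Lambda)<1$,
   or rational with $\Delta\ge d$,}\\
 s(\Lambda)=\Delta+1&\text{if $\Lambda$ is rational with $\Delta<d$,}\\
 s(\Lambda)=1&\text{if $\Lambda$ is Diophantine with $\covol(\Lambda)=1$,}\\
 1/2\le s(\Lambda)\le1&\text{in all other cases.}
\end{array}
\]
\end{corollary}

One expects $s(\Lambda)=1$ for every lattice of covolume one.  We do not prove
this: the range $1/2\le s<1$ remains open on a null set of irrational lattices.
Nor do we determine the sharp range in $M^p_s$ for $p\ne2$.

We prove both existence statements for several windows at once.

\begin{theorem}\label{thm:multi}
Let $d\ge2$, and let the covolume of $\Lambda$ be an integer $q\ge1$.  There
are $g_1,\dots,g_q$ such that the systems $\G(g_i,\Lambda)$ together form an
orthonormal basis, and
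\begin{enumerate}[label=\textup{(\alph*)}]
\item $g_i\in\bigcap_{s<1}\HH^s$ if $\Lambda$ is Diophantine;
\item $g_i\in\bigcap_{s<1/2}\HH^s$ in general.
\end{enumerate}
\end{theorem}

For $d=1$, a lattice of covolume one is a symplectic image of $\Z^2$.
Theorem~\ref{thm:all} then follows from the window $\mathbf1_{[0,1]}$ and the
metaplectic invariance of $\HH^s$.  From now on $d\ge2$.

\subsection*{Outline of the paper}
An orthonormal Gabor basis is a unitary equivalence between two modules over a
noncommutative torus.  Their difference in $K$-theory has dimension zero, so
its Chern character starts in degree two.  Viewed at length scale $\ell$, this
class has size $\ell^{-2}$.  We match the two modules scale by scale, leaving
an unmatched part of about this dimension at scale $\ell$.

Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:framework}
sets up the common framework.  Part~A treats Diophantine lattices.  There every
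step is drawn from a compact family, and the exponent $1$ results.  Part~B uses
explicit sharp cuts.  They need no compactness but give only the exponent $1/2$.

\section{Earlier results and relation to the literature}\label{sec:lit}

\subsection{Regularity of Gabor windows}
For $\Z^2$, orthonormal basis windows of every order $s<1$ were constructed by
Benedetto, Czaja, Gadzi\'nski and Powell~\cite{BCGP}.  Schwartz windows below
critical density come from Enstad, Thiel and Vilalta~\cite{ETV}, and the
arithmetic obstruction in \cite{CKP} builds on de Dios Pont, Liehr and
Taylor~\cite{DLT}.  The closest work is \cite{CP}.  It settles all spaces
$M^p_s$ for rational lattices by means of the Zak matrix.

For separable lattices of covolume one, Han and Wang~\cite{HW} obtained
orthonormal bases from common fundamental domains; see \cite{GK} for bounded
ones.  When such a domain is a finite union of polytopes, its indicator
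function lies in $\HH^s$ for $s<1/2$, but no indicator function does better.
Liehr~\cite{Liehr} showed that a compactly supported basis window need not
exist for a nonseparable lattice.

\subsection{Noncommutative tori}
The link between Gabor frames and Rieffel's Heisenberg modules~\cite{Rieffel}
was developed by Luef~\cite{Luef}.  We use Elliott's computation of the Chern
character~\cite{Elliott} and Rieffel's cancellation theorem.  The action of
$\SO(n,n;\Z)$ by Morita equivalences is due to Rieffel--Schwarz~\cite{RS} and
Li~\cite{Li}, and its spinor description to Schwarz~\cite{Schwarz}.  For
rotation algebras, passing to smaller and smaller corners along a continued
fraction is classical; see \cite{EE}.  The cuts in Part~B are Rieffel's
projections with the smoothing omitted.  The cancellation there uses the usual
transfer function of a unitary colligation, in the role of a first-return map.
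Our contribution is to combine these tools with control of regularity at all
scales.

\section{Noncommutative tori and hyperbolic bases}\label{sec:framework}

\subsection{The algebra of a lattice}
Put $n=2d\ge4$.  For a real skew-symmetric $n\times n$ matrix $\theta$, let
$\A_\theta$ be the $*$-algebra of series $a=\sum_{\lambda\in\Z^n}a_\lambda
U_\lambda$ with
\[
 U_\lambda U_\mu=e(\tfrac12\lambda\cdot\theta\mu)U_{\lambda+\mu},\qquad
 U_\lambda^*=U_{-\lambda},\qquad
 \norm a_{(r)}=\sum_\lambda|a_\lambda|(1+|\lambda|)^r<\infty\quad(r\ge0).
\]
It has the trace $\tau(a)=a_0$ and the automorphisms
$\alpha_w(U_\lambda)=e(w\cdot\lambda)U_\lambda$, $w\in\R^n$.  Let $\M_\theta$
be its von Neumann closure in the regular representation.  We extend $\tau$ to
matrices without normalizing it.  We write $\norm a_p=\tau(|a|^p)^{1/p}$, and
$\norm a$ for the operator norm.  The $N\times N$ identity matrix is $1_N$.

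Given $\Lambda=\mathsf L\Z^n$, define $\theta$ by
$\lambda\cdot\theta\mu=-\sigma(\mathsf L\lambda,\mathsf L\mu)$.  Then
$\rho(U_\lambda)=\pi(\mathsf L\lambda)$ extends to a normal representation of
$\M_\theta$ on $L^2(\R^d)$.  Its von Neumann dimension is
$|\Pf\theta|=\covol(\Lambda)$; see \cite{Bekka,Rieffel}.  The operators
\begin{equation}\label{eq:W}
 W(w)=\pi(-\mathsf L\theta^{-1}w)\quad\text{satisfy}\quad
 W(w)\rho(a)W(w)^*=\rho(\alpha_wa).
\end{equation}
Since $\Lambda^\circ=\mathsf L\theta^{-1}\Z^n$, condition~\eqref{eq:D} says
that
\begin{equation}\label{eq:Dtheta}
 \dist(\theta\lambda,\Z^n)\ge c_\eps|\lambda|^{-1-\eps}
 \qquad(\lambda\in\Z^n\setminus\{0\},\ \eps>0).
\end{equation}
Let $\epsilon_1,\dots,\epsilon_n$ be the standard unit vectors.  For $0<s<1$,
Plancherel's theorem gives
\begin{equation}\label{eq:differences}
 \norm f_{\HH^s}^2\asymp\norm f_2^2+
 \sum_{j=1}^n\int_0^1\norm{\pi(t\epsilon_j)f-f}_2^2\,\frac{dt}{t^{1+2s}}.
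\end{equation}

\subsection{Reduced hyperbolic bases}
Equip $\R^{2n}$ with the Euclidean norm and the form $\ip ab=a\cdot\Omega b$,
where $\Omega=\begin{psmallmatrix}0&I\\I&0\end{psmallmatrix}$.  Let $\Gamma$ be
the image of $\Z^{2n}$ under an element of $\mathrm O(n,n;\R)$.

A \emph{hyperbolic basis} $\B$ is a basis of $\Gamma$ consisting of $n$ pairs
$\{b,b^*\}$ with $\ip b{b^*}=1$ and all other products zero.  We ignore the
order of the vectors and a simultaneous change of sign in a pair.  Always
$|b||b^*|\ge1$, and $\B$ is \emph{$K$-reduced} if $|b||b^*|\le K$ for all
$b\in\B$.

Given $a,b\in\B$ from different pairs and $t\in\Z$, the \emph{move} $(a,b,t)$
replaces $b^*$ by $b^*+ta$ and $a^*$ by $a^*-tb$.  Its \emph{size} is
$|t||a||b|$.  A move of bounded size applied to a reduced basis changes all
lengths by bounded factors, so the new basis is again reduced.

The next lemma is a form of classical reduction theory.

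\begin{lemma}\label{lem:reduction}
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Gamma$ has a $K_0$-reduced hyperbolic basis, with $K_0=K_0(n)$.
\item Any two $K$-reduced hyperbolic bases are joined by at most $C$ moves of
size at most $C$, where $C=C(n,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n\ge1$; the case $n=1$ is immediate.  For a primitive
isotropic $a\in\Gamma$, the lattice $\Gamma_a=(\Gamma\cap a^\perp)/\Z a$ is of
the same kind, with $n-1$ in place of $n$.  We realize it in the Euclidean
orthogonal complement of $a$ and $\Omega a$.

(i) Let $a$ be a shortest nonzero isotropic vector of $\Gamma$.  Then
$|a|\lesssim1$.  Indeed, lattice vectors shorter than $1$ are isotropic.  If
there are none, $\Gamma$ has a basis of bounded length, whose Gram matrix is
one of finitely many isotropic integer matrices.

Lift each vector $b$ of a reduced basis of $\Gamma_a$ to $b+t_ba\in\Gamma$ with
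$|t_b|\le1/2$.  The lift is isotropic, so $|b|\ge(\sqrt3/2)|a|$, and the lift
has length comparable to $|b|$.  The lifts and $a$ are completed to a
hyperbolic basis of $\Gamma$ by a unique vector, namely
\[
 a^*=|a|^{-2}\Omega a-\sum_bt_bb^*-\tfrac12\Bigl(\sum_bt_bt_{b^*}\Bigr)a.
\]
Each term has length $O(1/|a|)$.

(ii) Let $a$ be a shortest vector of the target basis.  Pairing with that basis
shows that every nonzero vector of $\Gamma$ has length at least $|a|/K$.  The
coefficient of $a$ on a vector $b$ of the initial basis is $\ip a{b^*}$.  It is
therefore bounded by $K^2$, and it vanishes unless $|b|\le K|a|$.

If $K|a|<1$, the vectors $b$ with $|b|\le K|a|$ contain no pair and have
comparable lengths.  The Euclidean algorithm on their coefficients makes $a$ a
basis vector after boundedly many moves of bounded size.

If $K|a|\ge1$, all basis vectors have length comparable to $1$.  Choose one
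vector from each pair, with not all of their coefficients zero, and run the
Euclidean algorithm until just one of these coefficients is nonzero.  Isotropy
forces the coefficient of its partner to vanish.  Now $a$ involves at most one
vector from each pair, and a second Euclidean algorithm makes it a basis vector.

Both bases now contain $a$.  Their other pairs project to reduced bases of
$\Gamma_a$ with comparable lengths, because the projection $\bar b$ satisfies
$|b|\ge|\bar b|\ge1/|b^*|\gtrsim|b|$.  By induction, boundedly many moves of
bounded size make these projections agree.  Each remaining vector $b$ then
differs from its target by $t_ba$, with $|t_b||a|\lesssim|b|$.  The moves
$(a,b^*,t_b)$ have bounded size and remove these differences.  The vector
$a^*$ is determined by the others.
\end{proof}

\part{Diophantine lattices}

\section{Uniform $K$-theory and Morita steps}\label{sec:K}

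\subsection{Projections in bounded families}
The algebra $\A_\theta$ is closed under holomorphic functional calculus in its
$C^*$-closure, so the two have the same $K_0$ and the same equivalence of
projections.  We use the following facts.
\begin{enumerate}[label=(K\arabic*)]
\item The Chern character $\ch:K_0(\A_\theta)\to\bigwedge^{\rm ev}\R^n$ of
\cite{Connes} is injective and has degree-zero part $\tau$.  Its range is the
image of $\bigwedge^{\rm ev}\Z^n$ under a linear automorphism depending
polynomially on $\theta$; see \cite{Elliott} and \cite[\S4]{Rieffel}.
\item If $\theta$ has an irrational entry, every class of positive trace is the
class of a projection, and projections with the same class are equivalent
\cite[\S\S6--7]{Rieffel}.
\item For every $\theta$, both assertions of (K2) hold for classes of trace at
least $d$.
\end{enumerate}
For rational $\theta$, fact (K3) follows from the Morita equivalence with
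$C(\T^{2d})$~\cite{EL}.  Under it, trace at least $d$ implies rank at least
$d$, which is the stable range for complex vector bundles over a
$2d$-dimensional complex \cite[Chapter~9]{Husemoller}.

By (K1), a class $y$ has integer coordinates in a standard basis.  Let $\norm y$
be their $\ell^1$-norm.  For bounded $\theta$ we have $\norm y\asymp|\ch y|$.

A family of matrices over algebras $\A_\theta$ is \emph{bounded} if the
parameters $\theta$, the matrix sizes, and each of the norms
$\norm\cdot_{(r)}$ are bounded on it.  Its members satisfy
$\norm{\alpha_wa-a}\le C|w|$.

\begin{lemma}\label{lem:uniform}
Let $\theta$ range over a bounded set.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The classes $y$ with $\norm y\le K$ and $\tau(y)\ge d$ are represented by
a bounded family of projections.
\item Given a bounded family of projections, all equivalences between members
with the same class and trace at least $d$ are implemented by a bounded family
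of partial isometries.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify every $\A_\theta$ with the Schwartz space of $\Z^n$.  Bounded sets in
this space are relatively compact.  The product and the Chern character are
jointly continuous in $\theta$ and their arguments.  Also,
$\norm{a^k}_{(r)}\le k^{r+1}\norm a_{(r)}\norm a_{(0)}^{k-1}$.  Hence the power
series for $(1+a)^{-1/2}$ is continuous in $(\theta,a)$ on
$\norm a_{(0)}<1/2$.  By compactness, it suffices to make continuous choices
near each limit point.

(i) Fix the coordinates of $y$.  At a limit point $\theta_0$, choose a
projection $p$ by (K3) and put $a=2p-1$.  For $\theta$ near $\theta_0$, the
element $\frac12(1+a(a^2)^{-1/2})$, computed in $\A_\theta$, is a projection.
Its coordinates are continuous and integral, hence locally constant.

(ii) At a limit point $(\theta_0,p_0,p_0')$, the projections have the same
Chern character and trace at least $d$.  By (K1) and (K3), a partial isometry
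$u$ joins them.  For nearby $(\theta,p,p')$ put $a=p'up$.  Then
$a(a^*a+1-p)^{-1/2}$ joins $p$ to $p'$.
\end{proof}

\subsection{One Morita step}
An element $\gamma=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}$ of
$\SO(n,n;\Z)$ acts by $\gamma\theta=(A\theta+B)(C\theta+D)^{-1}$, whenever the
inverse exists.  We need the bimodules of \cite{RS,Li} only for invertible $C$,
but with uniform bounds.

\begin{lemma}\label{lem:morita}
Fix $\gamma$ with $C$ invertible.  Let $\theta$ range over a compact set on
which $T=(C\theta+D)^{-1}$ exists.  There are projections $E$ over $\A_\theta$
and $*$-isomorphisms $\phi:\A_{\gamma\theta}\to EM_m(\A_\theta)E$ with the
following properties, uniformly in $\theta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\phi$ maps bounded families to bounded families, and
$\tau\circ\phi=\tau(E)\tau$ with $\tau(E)\asymp1$.
\item $\phi_*$ is an isomorphism of $K_0$-groups, and
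$\ch(\phi_*y)=\tau(E)\exp(\kappa)\wedge T(\ch y)$ for a bounded $2$-vector
$\kappa$.
\item For every matrix $X$ over $\M_{\gamma\theta}$,
\[
 \norm{\alpha_w\phi(X)-\phi(X)}_2\le
 \tau(E)^{1/2}\bigl(\norm{\alpha_{T^Tw}X-X}_2+O(|w|)\norm X_2\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $R=-C^{-1}D$ is rational and skew-symmetric, and
$\delta=\theta-R$ is invertible.  Let $r$ be an irreducible projective
representation of $\Z^n$ on $\C^k$ with cocycle $e(\frac12\lambda\cdot R\mu)$.
Choose $S$ with $\sigma(Sy,Sy')=-y\cdot\delta y'$, locally continuously in
$\theta$.  Let $U_\lambda$ act on $\mathcal E=\mathcal S(\R^d)\otimes\C^k$ by
$\pi(S\lambda)\otimes r(\lambda)$.

The operator $\pi(Sy)\otimes r(\mu)$ commutes with this action exactly when
$\delta y+R\mu\in\Z^n$.  We have $DA^T+CB^T=I$ and $\Z^n+R\Z^n=C^{-1}\Z^n$.
Hence these operators are, up to phases,
\[
 V_j=\pi(STj)\otimes r(A^Tj),\qquad j\in\Z^n.
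\]
Their commutation matrix is $-C^{-T}\delta^{-1}C^{-1}+ARA^T=-\gamma\theta+AB^T$.
After a choice of phases they therefore define a right action of
$\A_{\gamma\theta}$.

By \cite[\S\S2--3]{Rieffel}, $\mathcal E$ is an equivalence bimodule, of
dimension $k|\Pf\delta|$ over $\A_\theta$.  Its inner products are
$(f,h)=\sum_\lambda\ip f{U_\lambda h}U_\lambda$ and an analogous
$\A_{\gamma\theta}$-valued product $(\cdot,\cdot)'$, and they satisfy
$(f,h)h'=f(h,h')'$.  There are $\xi_1,\dots,\xi_m\in\mathcal E$ with
$\sum_i(\xi_i,\xi_i)'=1$.  For fixed $\xi_i$, this sum is continuous in
$\theta$ as a Schwartz sequence.  Multiplying the $\xi_i$ by its inverse square
root restores the identity for nearby $\theta$.  By compactness, $m$ and the
$\xi_i$ can thus be chosen bounded.  Put
\[
 \phi(b)=\bigl((\xi_ib,\xi_j)\bigr)_{i,j},\qquad E=\phi(1).
\]
This gives (i) and the first assertion of (ii).  Since $\phi$ scales the trace,
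it extends to the von Neumann closures.

The unitaries $W(w)=\pi(-S\delta^{-1}w)\otimes1$ satisfy
$W(w)(afb)=\alpha_w(a)\,(W(w)f)\,\alpha_{T^Tw}(b)$.  With
$c_w=((\xi_i,W(w)\xi_j))_{i,j}$, the identity $\sum_j(f,\xi_j)\xi_j=f$ gives
\[
 \alpha_w\phi(b)=c_w^*\,\phi(\alpha_{T^Tw}b)\,c_w,\qquad
 \norm{c_w}\le1,\qquad\norm{c_w-E}\lesssim|w|.
\]
This proves (iii).

The generators of $W$ form a connection on $\mathcal E$.  Its curvature
$\kappa$ is scalar, a fixed multiple of $\delta^{-1}$.  Compress this
connection by a projection $p$ over $\A_{\gamma\theta}$.  The resulting
curvature is $\kappa$ plus the image under $T$ of the Grassmann curvature of
$p$.  The Chern character does not depend on the connection~\cite{Connes}, so
the formula in (ii) follows; compare \cite{Schwarz}.
\end{proof}

\section{The renormalization sequence}\label{sec:sequence}

We use the theorem of Lubotzky, Mozes and Raghunathan~\cite{LMR} for the
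higher-rank lattice $\SO(n,n;\Z)$.  It states that, with respect to a fixed
finite generating set, every $\gamma$ has word length
$O(1+\log\norm\gamma)$.

\begin{proposition}\label{prop:sequence}
Let $\theta$ satisfy \eqref{eq:Dtheta}.  There are $L\ge1$ and a bounded
sequence $\theta_0=\theta$, $\theta_{k+1}=\gamma_k\theta_k$ with the following
properties.  The $\gamma_k$ lie in a finite subset of $\SO(n,n;\Z)$, their
blocks $C_k$ are invertible, and the matrices $T_k=(C_k\theta_k+D_k)^{-1}$ are
bounded.  With $\ell_k=e^{k/L}$ and $M_k=T_0\cdots T_{k-1}$,
\begin{equation}\label{eq:Mk}
 \norm{M_k}\le\ell_k^{1+o(1)},\qquad\norm{M_k^{-1}}\le\ell_k^{-1+o(1)}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: shadowing a ray.}
Put
\[
 G_t=\begin{pmatrix}I&\theta\\0&I\end{pmatrix}
     \begin{pmatrix}e^{-t}I&0\\0&e^tI\end{pmatrix}\in\SO(n,n;\R).
\]
The lattice $G_t^{-1}\Z^{2n}$ consists of the vectors
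$(e^t(m-\theta\lambda),e^{-t}\lambda)$.  By \eqref{eq:Dtheta}, its nonzero
vectors have length at least $e^{-o(t)}$.  So the vectors of a reduced
hyperbolic basis have length at most $e^{o(t)}$.  An element of
$\mathrm O(n,n;\R)$ has the same norm as its inverse.  After interchanging the
vectors of one pair if necessary, we obtain $\eta(t)\in\SO(n,n;\Z)$ with
$\log\norm{\eta(t)G_t}=o(t)$.  We take $\eta(0)=I$.

Let $\psi$ be a nondecreasing integer-valued majorant of
$1+\log\norm{\eta(t)G_t}$ with $\psi(t)=o(t)$.  Set $t_0=0$ and
$t_{j+1}=t_j+\psi(2t_j)$.  Then $t_{j+1}-t_j=o(t_j)$, and
\[
 \log\norm{\eta(t_{j+1})\eta(t_j)^{-1}}\lesssim t_{j+1}-t_j.
\]
By \cite{LMR}, this element is a product of exactly $L(t_{j+1}-t_j)$ elements
of a finite set containing $I$, where $L$ is a fixed integer.  The partial
products give a sequence $\eta_k$ with $\eta_0=I$, with
$\eta_{k+1}\eta_k^{-1}$ in a finite set, and with
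\begin{equation}\label{eq:shadow}
 \norm{\eta_kG_{k/L}}\le\ell_k^{o(1)}.
\end{equation}

\textbf{Step 2: transversality.}
Identify a $2n\times n$ matrix with its column space, and put
$\mathcal N=\col I0$.  The $\SO(n,n;\R)$-orbit $\mathcal L$ of $\mathcal N$ is
compact.  Since $n$ is even, it contains the spaces $\col BI$ with $B$
skew-symmetric, and these are dense in it.  For $\mathcal X\in\mathcal L$, the
matrices $B$ for which $\col BI$ is not transversal to $\mathcal X$ therefore
form a proper algebraic subset.  So any two elements of $\mathcal L$ are both
transversal to some $\col BI$ with $B$ integral.  This space is
$h^{-1}\mathcal N$ for
$h^{-1}=\begin{psmallmatrix}B&I\\I&0\end{psmallmatrix}\in\SO(n,n;\Z)$.  By
compactness of $\mathcal L^2$, finitely many $h$ suffice, with uniform
transversality.

Put $\widetilde\eta_0=I$.  For $k\ge1$, choose $h_k$ in this way for the two
spaces $\eta_k\col\theta I$ and $\eta_k\widetilde\eta_{k-1}^{-1}\mathcal N$, and
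put $\widetilde\eta_k=h_k\eta_k$.  The first transversality says that
$\theta_k=\widetilde\eta_k\theta$ is defined and bounded.  The second says that
the elements $\gamma_k=\widetilde\eta_{k+1}\widetilde\eta_k^{-1}$ have
invertible lower left blocks.  They lie in a finite set.

We have the matrix identities
\[
 \gamma_k^{-1}\col{\theta_{k+1}}I=\col{\theta_k}IT_k,\qquad
 \widetilde\eta_kG_{k/L}\col0I=\ell_k\col{\theta_k}IM_k^{-1}.
\]
The first bounds $T_k$.  The second gives \eqref{eq:Mk}, by \eqref{eq:shadow}
and the same bound for the inverse.
\end{proof}

Write $\A_k=\A_{\theta_k}$, and let $\phi_k$ be the map of
Lemma~\ref{lem:morita} from $\A_{k+1}$ to matrices over $\A_k$.  Put
$\tau_k=\prod_{j<k}\tau(\phi_j(1))$.  A class $x\in K_0(\A_0)$ determines
classes $x_k\in K_0(\A_k)$ by $x_0=x$ and $(\phi_k)_*x_{k+1}=x_k$.

\begin{lemma}\label{lem:decay}
If $\tau(x)=0$, then $\tau_k\norm{x_k}\le\ell_k^{-2+o(1)}$.
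\end{lemma}

\begin{proof}
Iterating Lemma~\ref{lem:morita}(ii) gives
\[
 \tau_k\ch x_k=M_k^{-1}\bigl(\exp(-\beta_k)\wedge\ch x\bigr),\qquad
 \beta_k=\sum_{j<k}M_j(\kappa_j).
\]
By \eqref{eq:Mk}, $|\beta_k|\le\ell_k^{2+o(1)}$.  The degree-zero part of
$\ch x$ vanishes.  So the part of degree $2i$ on the right is zero for $i=0$,
and for $i\ge1$ it is at most a constant times
\[
 \norm{M_k^{-1}}^{2i}(1+|\beta_k|)^{i-1}\le\ell_k^{-2+o(1)}.\qedhere
\]
\end{proof}

\section{Construction of the window (proof of Theorem~\ref{thm:multi}(a))}

\begin{theorem}\label{thm:projections}
Let $\theta$ satisfy \eqref{eq:Dtheta}, and let $P,Q$ be projections over
$\A_\theta$ with $\tau(P)=\tau(Q)$.  There is a matrix $u$ over $\M_\theta$
with $u^*u=P$, $uu^*=Q$, and
\[
 \norm{\alpha_wu-u}_2\le C_s|w|^s\qquad(|w|\le1,\ s<1).
\]
\end{theorem}

Put $x=[Q]-[P]$.  The matrix $\theta$ has an irrational entry, so by (K2) we
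may assume $x\ne0$.  Then $\norm{x_k}\ge1$ for all $k$.

\subsection{Passing to the next scale}
Let $y_1,y_2,\dots$ be the standard basis of $K_0(\A_k)$.  Fix an integer $h$
with $h-|\tau(y_i)|\ge d$ for all $i$ and $k$.  By Lemma~\ref{lem:uniform}(i),
choose projections $q_{k,i}^\pm$ of class $h[1]\pm y_i$ from a bounded family.
For $y=\sum n_iy_i$ and $N\ge h\norm y$, define
\[
 Q_k(y,N)=\bigoplus_i\bigl(q_{k,i}^{\sgn n_i}\bigr)^{\oplus|n_i|}
          \oplus1_{N-h\norm y}.
\]
This projection has class $N[1]+y$.

\begin{lemma}\label{lem:step}
For each $\eps\in(0,1)$ there is $K$, independent of $k$, with the following
property.  Suppose that
\[
 N\ge K\norm{x_k},\qquad N'\ge h\norm{x_{k+1}},\qquad
 \tau_{k+1}N'\le(1-\eps)\tau_kN.
\]
Then there are a projection $Z$ and partial isometries $a,b$ over $\A_k$ that
implement
\[
 a:1_N\sim\phi_k(1_{N'})\oplus Z,\qquad
 b:Q_k(x_k,N)\sim\phi_k\bigl(Q_{k+1}(x_{k+1},N')\bigr)\oplus Z.
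\]
Each $X\in\{a,b,Z\}$ satisfies $\norm{\alpha_wX-X}\le K|w|$.
\end{lemma}

\begin{proof}
Write $\phi=\phi_k$ and $t=\tau(\phi(1))=\tau_{k+1}/\tau_k$.  Fix an integer
$r$, independent of $k$, so large that $r'=\lfloor(r-d)/t\rfloor$ satisfies
$r't\ge(1-\eps/2)r$ and $r'\ge h\norm{\phi_*^{-1}y_i}$ for all $i$.  The class
$r[1]-r'[\phi(1)]$ is bounded and has trace at least $d$.  Represent it by a
projection $z$ from a bounded family.  By Lemma~\ref{lem:uniform}(ii), a
bounded family of partial isometries implements
\begin{align}
 1_r&\sim\phi(1_{r'})\oplus z,\label{eq:e1}\\
 q_{k,i}^\pm\oplus1_r&\sim
   \phi\bigl(Q_{k+1}(\pm\phi_*^{-1}y_i,r')\bigr)\oplus z\oplus1_h,\label{eq:e2}\\
 \phi(q_{k+1,i}^+\oplus q_{k+1,i}^-)&\sim\phi(1_{2h}).\label{eq:e3}
\end{align}
For \eqref{eq:e3}, apply $\phi$ to an equivalence over $\A_{k+1}$.

Let $m=\lfloor(N-h\norm{x_k})/r\rfloor$.  For large $K$ we have
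$m\ge\norm{x_k}$ and $mr\ge(1-\eps/2)N$.  Hence $mr't\ge(1-\eps)N$, and so
$mr'\ge N'$.

Applying \eqref{eq:e1} to $m$ blocks gives
$1_N\sim\phi(1_{mr'})\oplus z^{\oplus m}\oplus1_{N-mr}$.  In $Q_k(x_k,N)$, pair
each summand $q^\pm_{k,i}$ with a block $1_r$ and apply \eqref{eq:e2}.  Apply
\eqref{eq:e1} to $m-\norm{x_k}$ further blocks.  Then remove opposite pairs
by \eqref{eq:e3}.  This gives
\[
 Q_k(x_k,N)\sim\phi\bigl(Q_{k+1}(x_{k+1},mr')\bigr)\oplus
   z^{\oplus m}\oplus1_{N-mr}.
\]
Take $Z=\phi(1_{mr'-N'})\oplus z^{\oplus m}\oplus1_{N-mr}$.

The matrices $a,b,Z$ are products of boundedly many factors.  Each factor is a
permutation matrix or a direct sum of members of a bounded family.  The
operator norm of a direct sum does not depend on the number of summands, so the
last assertion follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:projections}}
\textbf{Step 1: the unmatched mass.}
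Apply Lemma~\ref{lem:step} with $1-\eps=e^{-1/(2L)}$.  Enlarge $K$ so that
$K\ge h$ and $1+1/K\le e^{1/(2L)}$.  Put
\[
 m_k=K\sup_{j\ge k}\frac{\ell_j}{\ell_k}\,\tau_j\norm{x_j},\qquad
 N_k=\lceil m_k/\tau_k\rceil.
\]
Then $N_k\ge K\norm{x_k}$ and $m_{k+1}\le e^{-1/L}m_k$.  Also
$m_k\le\tau_kN_k\le(1+1/K)m_k$.  So Lemma~\ref{lem:step} applies to
$(N_k,N_{k+1})$ and yields $a_k,b_k,Z_k$.  By Lemma~\ref{lem:decay},
\begin{equation}\label{eq:mass}
 \tau_kN_k\le\ell_k^{-2+o(1)}.
\end{equation}

\textbf{Step 2: the limit.}
We seek partial isometries $u_k$ over $\M_{\theta_k}$, from $1_{N_k}$ to
$Q_k(x_k,N_k)$, such that
\begin{equation}\label{eq:recursion}
 u_k=b_k^*\bigl(\phi_k(u_{k+1})\oplus Z_k\bigr)a_k.
\end{equation}
Solve \eqref{eq:recursion} downwards from $u_J^{(J)}=0$.  The resulting
$u_k^{(J)}$ are partial isometries.  Their initial and final projections miss
subprojections of trace $\tau_JN_J/\tau_k$.  For $J'>J$, we have
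$\tau_k\norm{u_k^{(J')}-u_k^{(J)}}_2^2\le\tau_JN_J$.  By \eqref{eq:mass} they
converge in $\norm\cdot_2$, and the limits are the required $u_k$.

\textbf{Step 3: regularity.}
Put $\omega_k(w)=\tau_k^{1/2}\norm{\alpha_{M_k^Tw}u_k-u_k}_2$.  All factors in
\eqref{eq:recursion} are partial isometries whose supports have trace $N_k$.
Lemmas~\ref{lem:morita}(iii) and~\ref{lem:step} therefore give
\[
 \omega_k(w)\le\omega_{k+1}(w)+C(\tau_kN_k)^{1/2}\norm{M_k}\,|w|
            \le\omega_{k+1}(w)+C\ell_k^{o(1)}|w|.
\]
Trivially, $\omega_J(w)\le2(\tau_JN_J)^{1/2}\le\ell_J^{-1+o(1)}$.  Sum up to an
index $J$ with $\ell_J\asymp1/|w|$.  For each fixed $k$ and each $s<1$, this
gives $\omega_k(w)\lesssim|w|^s$.

\textbf{Step 4: the first scales.}
Choose $k$ with $\tau_kN_k<\tau(P)$, and put
$\Phi=\phi_0\circ\dots\circ\phi_{k-1}$.  By (K2), there are a projection $Z$
and partial isometries $a,b$ over $\A_0$ that implement
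\[
 a:P\sim\Phi(1_{N_k})\oplus Z,\qquad b:Q\sim\Phi(Q_k(x_k,N_k))\oplus Z.
\]
The matrix $u=b^*(\Phi(u_k)\oplus Z)a$ has the required properties, by Step~3
and Lemma~\ref{lem:morita}(iii).\qed

\subsection{From the partial isometry to the windows}
Use the bimodule in the proof of Lemma~\ref{lem:morita} with $R=0$ and
$S=\mathsf L$.  It gives $\xi_1,\dots,\xi_m\in\mathcal S(\R^d)$ and a
projection $P=((\xi_i,\xi_j))_{i,j}$ of trace $q$.  The synthesis map
$(a_j)\mapsto\sum_j\rho(a_j)\xi_j$ extends to a unitary intertwiner from the
space of rows $L^2(\M_\theta)^mP$ onto $L^2(\R^d)$.

Apply Theorem~\ref{thm:projections} to $P$ and $Q=1_q$, and set
\[
 g_i=\sum_j\rho(u_{ij})\xi_j,\qquad1\le i\le q.
\]
Right multiplication by $u$ is unitary from $L^2(\M_\theta)^q$ onto
$L^2(\M_\theta)^mP$.  Hence the vectors $\rho(U_\lambda)g_i$ form an
orthonormal basis.

By \eqref{eq:W}, $W(w)g_i=\sum_j\rho(\alpha_wu_{ij})W(w)\xi_j$.  The windows
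$W(w)\xi_j$ have the same Bessel bound as the $\xi_j$.  Therefore
\[
 \norm{W(w)g_i-g_i}_2\lesssim\norm{\alpha_wu-u}_2+|w|\lesssim|w|^s
 \qquad(|w|\le1,\ s<1).
\]
By \eqref{eq:differences}, $g_i\in\HH^s$ for all $s<1$.  This proves
Theorem~\ref{thm:multi}(a).

\section{Almost every lattice is Diophantine}

Matrices $\theta$ of lattices of covolume $q$ form the hypersurface
$\mathcal Q=\{|\Pf\theta|=q\}$.  The map $\mathsf L\mapsto\theta$ is a
submersion onto $\mathcal Q$.  It therefore suffices to prove
\eqref{eq:Dtheta} for almost every $\theta$ in a compact subset of
$\mathcal Q$.

For a unit vector $\omega$, the map $\theta\mapsto\theta\omega$ is a submersion
from $\mathcal Q$ to $\omega^\perp$.  Indeed, each $\zeta\in\omega^\perp$
equals $\delta\omega$ for some skew-symmetric $\delta$.  Since $n\ge4$, the
form $\theta^{-1}$ does not vanish on $\omega^\perp$.  Hence there is a
skew-symmetric $\delta'$ with $\delta'\omega=0$ and
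$\operatorname{tr}(\theta^{-1}\delta')\ne0$.  Adding a multiple of $\delta'$
makes $\delta$ tangent to $\mathcal Q$.

It follows that, for given $\lambda,m\in\Z^n$ with $|\lambda|\asymp\ell$, the
inequality $|\theta\lambda-m|<|\lambda|^{-1-\eps}$ holds on a set of measure
$O(\ell^{-(2+\eps)(n-1)})$.  This inequality forces $|m|\lesssim\ell$.  It also
forces $\lambda\cdot m=0$, because $\lambda\cdot m=\lambda\cdot(m-\theta\lambda)$
is an integer of modulus less than one.

Let $j$ be the greatest common divisor of the entries of $\lambda$.  The
lattice $\Z^n\cap\lambda^\perp$ has covolume $|\lambda|/j$ and is spanned over
$\R$ by vectors of length $O(\ell)$.  So there are $O(j\ell^{n-2})$ admissible
$m$.  The number of admissible pairs is thus
\[
 O\Bigl(\sum_{j\ge1}(\ell/j)^n\,j\ell^{n-2}\Bigr)=O(\ell^{2n-2}).
\]
Their total measure is $O(\ell^{-\eps(n-1)})$, which is summable over dyadic
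$\ell$.  The Borel--Cantelli lemma gives \eqref{eq:Dtheta} almost everywhere.
This completes the proof of Theorem~\ref{thm:sharp}.

\part{Arbitrary lattices}

In this part, constants depend only on $n$ and on bounds for $\theta$ and
$\theta^{-1}$.

\section{Homogeneous modules and sharp cuts}

A \emph{module} is a Hilbert space $H$ with a normal representation $\rho$ of
$\M_\theta$ of finite von Neumann dimension, together with strongly continuous
unitaries $W(w)$ satisfying $W(w)\rho(a)W(w)^*=\rho(\alpha_wa)$.  Maps between
modules are required to intertwine $\rho$ only.  For such a map put
$\alpha_wX=W(w)XW(w)^*$.  The norms $\norm X_p$ refer to the canonical trace on
the commutant, which is $\alpha$-invariant.

The module is \emph{homogeneous} if
$W(w)W(w')=e(\frac12w\cdot\beta w')W(w+w')$ for a skew-symmetric matrix
$\beta$.  We identify $\beta$ with the $2$-vector
$\sum_{i<j}\beta_{ij}\epsilon_i\wedge\epsilon_j$ and define the \emph{class}
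\[
 [H]=\dim H\cdot\exp(-\beta)\in\textstyle\bigwedge^{\rm ev}\R^n.
\]
The module $H_{\rm reg}=\ell^2(\Z^n)$, on which $W(w)$ multiplies by
$e(w\cdot\lambda)$, has class $1$.  The module $H_{\rm Gab}=L^2(\R^d)$ of
\eqref{eq:W} has dimension $q$ and $\beta=-\theta^{-1}$.

Equip $\R^n\oplus\R^n$ with the form
$\ip{(\lambda,v)}{(\lambda',v')}=\lambda\cdot v'+\lambda'\cdot v$, and put
\[
 \Gamma=\{(\lambda,v):\lambda\in\Z^n,\ v\in\theta\lambda+\Z^n\}.
\]
A vector $a=(\lambda,v)$ acts on $\bigwedge\R^n$ by
$c(a)=\lambda\wedge{}+\iota_v$, where $\iota_v$ is contraction.  Then
$c(a)c(b)+c(b)c(a)=\ip ab$.

Let $H$ be homogeneous.  For $a=(\lambda,v)$ put $\mu(a)=\lambda+\beta v$, and
for a second vector $b$ put $\vartheta=v\cdot\mu(b)$.  Direct computation gives
\begin{equation}\label{eq:clifford}
 c(a)[H]=\mu(a)\wedge[H],\qquad
 c(a)c(b)[H]=\bigl(\vartheta+\mu(a)\wedge\mu(b)\bigr)\wedge[H].
\end{equation}
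For $a\in\Gamma$, the unitary $T_a=\rho(U_\lambda)W(v)$ commutes with $\rho$.
For $a,b\in\Gamma$,
\begin{equation}\label{eq:Ta}
 \alpha_wT_a=e(w\cdot\mu(a))T_a,\qquad T_aT_b=e(\vartheta)T_bT_a.
\end{equation}

For a formal integer combination $Y$ of modules, let $Y^+$ and $Y^-$ be the
direct sums of its positive and negative terms.

\begin{lemma}[Cutting]\label{lem:cut}
Let $H\ne0$ be homogeneous, and let $a,b\in\Gamma$ with $\mu(a)\ne0$.  For
every nonzero $r\in\vartheta+\Z$ there is a homogeneous module $H_r$ with
\[
 \sgn(r)[H_r]=\bigl(r+\mu(a)\wedge\mu(b)\bigr)\wedge[H].
\]
If $t\in\Z$ and $\vartheta,\vartheta+t\ne0$, put
$Y=\sgn(\vartheta+t)H_{\vartheta+t}-\sgn(\vartheta)H_\vartheta-tH$.  Then there
is a unitary $\Psi:Y^+\to Y^-$ with
\[
 \norm{\alpha_w\Psi-\Psi}_1\lesssim
 |t|\,\dim H\,\bigl(|\mu(a)|+|\mu(b)|\bigr)|w|.
\]
\end{lemma}

\begin{proof}
Decompose $H=\int_{\R/\Z}^\oplus H^y\,dy$ so that $T_a=e(y)$ on $H^y$.  Since
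$\mu(a)\ne0$, invariance of the trace shows that the part over an interval $I$
has dimension $|I|\dim H$.  Put $p=w\cdot\mu(a)$ and $p'=w\cdot\mu(b)$.  By
\eqref{eq:Ta}, $T_b$ maps $H^y$ to $H^{y+\vartheta}$, and $W(w)$ maps $H^{y+p}$
to $H^y$.

Let $H_r$ consist of the sections $f(y)\in H^y$, $y\in\R$, with
$f(y+r)=T_bf(y)$.  Take the $L^2$-norm over the interval between $0$ and $r$,
let $\rho$ act fibrewise, and define
\begin{equation}\label{eq:Wr}
 (W_r(w)f)(y)=e\bigl(-p'(y+p/2)/r\bigr)\,W(w)f(y+p).
\end{equation}
The scalar factor ensures that $W_r(w)f\in H_r$.  Composing two such operators
shows that $H_r$ is homogeneous, with $2$-vector
$\beta-r^{-1}\mu(a)\wedge\mu(b)$.  Its dimension is $|r|\dim H$.  This gives
its class.

Consider the three intervals with endpoints among $0,\vartheta,\vartheta+t$.
The spaces of sections over them are $H_\vartheta$, $H_{\vartheta+t}$, and
$|t|$ copies of $H$, one for each unit subinterval.  The longest interval is
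the union of the other two.  This identifies $Y^+$ with $Y^-$ and defines
$\Psi$.

The points within distance $|p|$ of a cut contribute $O(|t||p|\dim H)$ to the
trace norm.  Elsewhere, $\alpha_w\Psi$ and $\Psi$ differ only by the scalar
factors in \eqref{eq:Wr}.  Each of these is $1+O(|p'|)$.  So the interval of
length $|t|$ contributes $O(|t||p'|\dim H)$.

Anything else remains only if $\vartheta$ and $\vartheta+t$ have the same sign.
It is then an interval of length $m=\min(|\vartheta|,|\vartheta+t|)$, on which
the two factors differ by $O\bigl(|p'|\,m\,|t|/|\vartheta(\vartheta+t)|\bigr)$.
Its contribution is again $O(|t||p'|\dim H)$.
\end{proof}

\begin{lemma}[Comparison]\label{lem:compare}
Let $H,H'$ be homogeneous modules with the same nonzero class, and suppose that
$\mu(\Gamma)$ is a lattice.  There is a unitary $\Psi:H\to H'$ such that, for
every basis $\B$ of $\Gamma$,
\[
 \norm{\alpha_w\Psi-\Psi}_1\lesssim\dim H\,\sum_{b\in\B}|\mu(b)|\,|w|.
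\]
\end{lemma}

\begin{proof}
We use the Stone--von Neumann theorem in the form given by Baggett and
Kleppner~\cite[\S3]{BK}.  Suppose that the commutator map $G\to\widehat G$ of a
multiplier on a second countable locally compact abelian group $G$ has closed
range.  Then the multiplier is of type~I.  Its irreducible representations are
the twists of a single one by characters, taken modulo that range.

Both modules are representations of $G=\Z^n\times\R^n$ with the same
multiplier.  The commutator map is
\[
 (\lambda,v)\mapsto(v-\theta\lambda,\,-\lambda-\beta v)
 \in(\R^n/\Z^n)\times\R^n.
\]
Its range is the kernel of $(\zeta,\zeta')\mapsto\zeta'+\beta\zeta\bmod
\mu(\Gamma)$, so it is closed.  Every coset of the range contains a character
$(0,\zeta')$ with $\zeta'$ in the Voronoi cell of $\mu(\Gamma)$.  This cell has
radius at most $\sum_{b\in\B}|\mu(b)|$.

Hence $H=H_0\otimes\mathcal K$, with $H_0$ irreducible, $\rho=\rho_0\otimes1$,
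and $W(w)=W_0(w)\otimes e(w\cdot\mathbf z)$.  Here $\mathbf z$ is a tuple of
commuting self-adjoint operators with joint spectrum in the closed cell.  The
same holds for $H'$, with the same $H_0$.  Since $\dim H=\dim H'<\infty$, the
spaces $\mathcal K$ and $\mathcal K'$ have equal finite dimension.  Take
$\Psi=1\otimes V$ for any unitary $V:\mathcal K\to\mathcal K'$.
\end{proof}

\section{A stable equivalence}

\subsection{The spinors of a hyperbolic basis}
The vectors $a_i=(\epsilon_i,\theta\epsilon_i)$ and $a_i^*=(0,\epsilon_i)$ form
a hyperbolic basis $\B_0$ of $\Gamma$.  For $I=\{i_1<\dots<i_k\}$, put
$s_I=c(a_{i_1})\cdots c(a_{i_k})1$.  Write $\tau(s)$ for the degree-zero part of
$s\in\bigwedge\R^n$.  For even $|I|$, the number $\tau(s_I)$ is, up to sign, the
Pfaffian of the submatrix $\theta_I$.

The $s_I$ with $|I|$ even are the \emph{spinors} of $\B_0$.  They form a basis
of $\bigwedge^{\rm ev}\R^n$, and each is annihilated by one vector from every
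pair.  In particular they are \emph{pure}: each is annihilated by an
$n$-dimensional subspace, which determines it up to a scalar.  Thus
$[H_{\rm reg}]=s_\varnothing$ and $[H_{\rm Gab}]=\pm s_{\{1,\dots,n\}}$.  Put
\[
 x=[H_{\rm Gab}]-q[H_{\rm reg}],\qquad\text{so that }\tau(x)=0.
\]

Conjugation by $1+t\,c(a)c(b)$ implements the move $(a,b,t)$.  We define the
spinors of the new basis by applying this operator to those of the old one.
A spinor $s$ annihilated by $a$ or $b$ is unchanged.  Otherwise, $s$ is
annihilated by $a^*$ and $b^*$, and it is replaced by
\begin{equation}\label{eq:spinormove}
 s+ts',\qquad\text{where}\quad s'=c(a)c(b)s,\quad s=c(b^*)c(a^*)s'.
\end{equation}
Up to sign, $s'$ is one of the unchanged spinors.  All spinors obtained by
moves are pure integer combinations of the $s_I$, and $x$ is an integer
combination of the spinors of each basis.

Call $\theta\in\mathcal Q$ \emph{generic} if $\tau(s)\ne0$ for every nonzero
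pure integer combination $s$ of the even $s_I$.  Generic matrices are dense in
$\mathcal Q$.  To see this, note that purity of $\sum m_Is_I$ depends only on
the integers $m_I$.  The trace of this sum is a polynomial of degree at most
$d$ in $\theta$.  If it vanishes on an open subset of $\mathcal Q$, it is a
constant multiple of one of the irreducible polynomials $\Pf\theta\mp q$.  Then
$s$ is a multiple of $x$.  But the part of lowest degree of a pure spinor is
decomposable~\cite{Chevalley}, whereas that of $x$ is the $2$-vector
$q\theta^{-1}$, of rank $n\ge4$.  So Baire's theorem gives the density.

\subsection{Telescoping over the scales}

\begin{proposition}\label{prop:stable}
Let $\theta\in\mathcal Q$ be generic.  There are a module $Z$ and a unitary
$\Phi:H_{\rm reg}^{\oplus q}\oplus Z\to H_{\rm Gab}\oplus Z$ such that
\[
 \norm{\alpha_w\Phi-\Phi}_1\lesssim|w|\log(e/|w|),\qquad|w|\le1.
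\]
\end{proposition}

\begin{proof}
\textbf{Step 1: reduced bases at each scale.}
For $\ell\ge1$, define
\[
 |(\lambda,v)|_\ell^2=\ell^{-2}|\lambda|^2+\ell^2|v|^2,\qquad
 \norm s_\ell^2=\sum_k\ell^{-2k}|s^{(k)}|^2,
\]
where $s^{(k)}$ is the part of $s$ of degree $k$.  Then
$\norm{c(a)s}_\ell\le|a|_\ell\norm s_\ell$ and $\norm x_\ell\lesssim\ell^{-2}$.

Lemma~\ref{lem:reduction} applies to $\Gamma$ with the norm $|\cdot|_\ell$.
The basis $\B_0$ is reduced for $\ell=1$, and a $K$-reduced basis for $\ell$ is
$4K$-reduced for $2\ell$.  We obtain bases $\B_0,\B_1,\dots$ and dyadic scales
$\ell_i$, each scale occurring boundedly often.  The basis $\B_i$ is reduced
for $\ell_i$, and $\B_{i+1}$ arises from it by one move of bounded size at
that scale.

Fix $i$ and write $\ell=\ell_i$.  Nonzero vectors of $\Gamma$ have length at
least $1/\ell$.  Hence $|b|_\ell\lesssim\ell$ for $b\in\B_i$.  By
\eqref{eq:clifford}, every homogeneous module $H$ therefore satisfies
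\begin{equation}\label{eq:mu}
 \dim H\,|\mu(b)|\le\ell\,\norm{c(b)[H]}_\ell\lesssim\ell^2\norm{[H]}_\ell,
 \qquad b\in\B_i.
\end{equation}

Expand $x=\sum_sn_ss$ in the spinors of $\B_i$.  The projection onto the
coordinate of $s$ is $\prod_bc(b)c(b^*)$, where $b$ runs over the $n$ basis
vectors that annihilate $s$.  Since $\B_i$ is reduced, this operator is
bounded.  Thus
\begin{equation}\label{eq:coefficients}
 \sum_s|n_s|\,\norm s_\ell\lesssim\ell^{-2}.
\end{equation}

\textbf{Step 2: one move.}
To each spinor $s$ of each $\B_i$ we attach a homogeneous module $H_s$ of class
$\sgn(\tau(s))s$.  For $\B_0$, use $H_{\rm reg}$ and $H_{\rm Gab}$, and obtain
the others from $H_{\rm reg}$ by repeated use of Lemma~\ref{lem:cut}.  Put
\[
 X_i=\sum_sn_s\sgn(\tau(s))H_s,\qquad\text{so that}\quad
 X_0=H_{\rm Gab}-qH_{\rm reg}.
\]

Let $(a,b,t)$ be the move from $\B_i$ to $\B_{i+1}$, and let $s,s'$ be as in
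\eqref{eq:spinormove}.  The move has bounded size, so
$|t|\norm{s'}_\ell\lesssim\norm s_\ell$.  Apply Lemma~\ref{lem:cut} to the
module attached to $\pm s'$ and the pair $(b^*,a^*)$.  Its hypotheses hold by
genericity and because $b^*$ does not annihilate $s'$.  By
\eqref{eq:clifford} and \eqref{eq:spinormove}, the modules $H_\vartheta$ and
$H_{\vartheta+t}$ have classes $\pm s$ and $\pm(s+ts')$.

We attach $H_{\vartheta+t}$ to $s+ts'$, and we identify $H_\vartheta$ with
$H_s$ by Lemma~\ref{lem:compare}.  That lemma applies because the kernel of
$\mu$ is spanned by $n$ vectors of $\B_i$.  By \eqref{eq:mu}, the relation
$(s+ts')-s-ts'=0$ is now realized by a unitary $\Psi_s$ with
\[
 \norm{\alpha_w\Psi_s-\Psi_s}_1\lesssim\ell^2\norm s_\ell|w|.
\]
It acts between modules of dimension $O(\norm s_\ell)$.

The combination $X_{i+1}-X_i$ is the sum of these relations with
multiplicities $n_s$.  Take the direct sum of $|n_s|$ copies of each
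$\Psi_s^{\pm1}$, and add identity maps.  This gives a unitary
\[
 \Phi_i:X_i^-\oplus X_{i+1}^+\oplus Z_i\to X_i^+\oplus X_{i+1}^-\oplus Z_i,
\]
where $Z_i$ collects the terms that cancel formally.  By
\eqref{eq:coefficients}, both sides have dimension $O(\ell_i^{-2})$, and
\begin{equation}\label{eq:Phii}
 \norm{\alpha_w\Phi_i-\Phi_i}_1\lesssim\min(|w|,\ell_i^{-2}).
\end{equation}

\textbf{Step 3: summation.}
Put $\Phi=\bigoplus_i\Phi_i$ and
$Z=\bigoplus_{i\ge1}(X_i^+\oplus X_i^-)\oplus\bigoplus_{i\ge0}Z_i$.  Then
$\dim Z<\infty$, and $\Phi$ maps $X_0^-\oplus Z$ onto $X_0^+\oplus Z$.  Summing
\eqref{eq:Phii} over the dyadic scales gives the estimate.
\end{proof}

\section{Cancellation (proof of Theorem~\ref{thm:multi}(b))}

It remains to remove $Z$.  On average, this loses nothing in the trace norm.

\begin{lemma}\label{lem:feedback}
Let $\Phi:H\oplus Z\to H'\oplus Z$ be a unitary between modules.  There is a
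measurable family of unitaries $u(z):H\to H'$, defined for almost every
$z\in\T$, such that
\[
 \int_\T\norm{\alpha_wu(z)-u(z)}_2^2\,dz\le2\norm{\alpha_w\Phi-\Phi}_1.
\]
Here $dz$ is normalized arc length.
\end{lemma}

\begin{proof}
Write $\Phi=\begin{psmallmatrix}A&B\\C&D\end{psmallmatrix}$.  For $|z|<1$, put
$h(z)=(1-zD)^{-1}C$ and $u(z)=A+zBh(z)$.  Then
$\Phi(f,zh(z)f)=(u(z)f,h(z)f)$, so
\[
 1-u(z)^*u(z)=(1-|z|^2)h(z)^*h(z).
\]
Since $CC^*=1-DD^*$, we have $\sum_kD^kCC^*D^{*k}\le1$.  So the trace of the
right side has mean at most $(1-r^2)\dim Z$ on the circle $|z|=r$.  The
$L^2$ boundary values of $u$ are therefore isometries almost everywhere.  They
are unitary because $\dim H=\dim H'<\infty$.

Let primes denote the same objects for $\Phi'=\alpha_w\Phi$, so that
$u'=\alpha_wu$.  Define the column $X=\col1{zh'(z)}$ and the row
$Y=\bigl(1,\ zB(1-zD)^{-1}\bigr)$.  Multiplying out gives
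\[
 u(z)-u'(z)=Y(\Phi-\Phi')X.
\]
The preceding inequality for $\Phi'$ shows that $XX^*$ has mean at most $1$ on
each circle $|z|=r<1$.  The analogous inequality for $\Phi^*$ gives the same
for $Y^*Y$.  Factor $\Phi-\Phi'=F_1F_2$ with
$\norm{F_1}_2^2=\norm{F_2}_2^2=\norm{\Phi-\Phi'}_1$.  By the Cauchy--Schwarz
inequality, the mean of
$\norm{u-u'}_1\le\norm{YF_1}_2\norm{F_2X}_2$ is at most $\norm{\Phi-\Phi'}_1$.
Finally, use $\norm{u-u'}_2^2\le2\norm{u-u'}_1$ and let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}\textup{(b)}]
Suppose first that $\theta$ is generic.  Apply Lemma~\ref{lem:feedback} to the
unitary of Proposition~\ref{prop:stable}.  Let $\delta_i$ be the unit vector at
the origin in the $i$-th copy of $\ell^2(\Z^n)$, and put
$g_i^z=u(z)\delta_i$.  For almost every $z$, these windows generate an
orthonormal basis.  Since $W(w)\delta_i=\delta_i$,
\[
 \int_\T\sum_i\norm{W(w)g_i^z-g_i^z}_2^2\,dz\lesssim|w|\log(e/|w|).
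\]
By \eqref{eq:W} and Fubini's theorem, there is such a $z$ for which
\[
 \sum_{i,j}\int_0^1\norm{\pi(t\epsilon_j)g_i^z-g_i^z}_2^2\,
 \frac{dt}{t^2\log^3(e/t)}\le C.
\]
By \eqref{eq:differences}, $\norm{g_i^z}_{\HH^s}\le C_s$ for every $s<1/2$.
The constants are uniform when $\mathsf L$ ranges over a compact set.

For arbitrary $\Lambda=\mathsf L\Z^n$ of covolume $q$, choose
$\mathsf L_k\to\mathsf L$ with the same determinant and with generic
$\theta_k$.  The corresponding windows are bounded in every $\HH^s$, $s<1/2$.
The embedding $\HH^s\subset L^2$ is compact for $s>0$.  So a subsequence
converges in $L^2$ to windows $g_i\in\bigcap_{s<1/2}\HH^s$.  By strong
continuity of $\pi$, the systems $\G(g_i,\Lambda)$ together are orthonormal.
Their closed span has von Neumann dimension $q=\dim H_{\rm Gab}$, so it is all
of $L^2(\R^d)$.
\end{proof}

The case $q=1$ is Theorem~\ref{thm:all}.

\end{document}
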